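\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of bipartite swapping\\ for the normalized Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butler and Grout showed that a suitably attached bipartite subgraph, regular on one side, can be exchanged for a cospectral one while the normalized Laplacian spectrum of the whole graph stays fixed. We give a short proof in which the exchange is a single orthogonal change of basis. The proof covers both parts of their theorem at once, and shows that the eigenspace hypothesis in the second part can be dropped. The same argument gives their companion theorem for the matrix $A+tD$.
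\end{abstract}

\noindent{\bf Keywords:}~~normalized Laplacian; cospectral; bipartite subgraph swapping; orthogonal similarity

\bigskip

\section{Introduction}

The eigenvalues of a matrix associated with a graph record part of the structure of the graph, but not all of it. Two graphs are cospectral for a matrix when they give the same eigenvalues with the same multiplicities, and constructions of such pairs show what information is lost. For a finite simple graph with adjacency matrix $A$ and diagonal degree matrix $D$, we will consider the following matrices.
\begin{itemize}
\item The normalized Laplacian $\cL=D^{-1/2}(D-A)D^{-1/2}$ (see \cite{Chung}). Its $(u,v)$ entry is $-1/\sqrt{d(u)d(v)}$ when $u\sim v$, its diagonal entry at a non-isolated vertex is $1$, and all other entries are $0$. In particular, an isolated vertex gives an eigenvalue $0$.
\item The matrices $A+tD$. These include the adjacency matrix, the signless Laplacian and, up to sign, the combinatorial Laplacian.
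\end{itemize}

Butler and Grout \cite[Theorem~1]{ButlerGrout} produced cospectral graphs for $\cL$ by swapping one bipartite subgraph for another. Their proof lifts harmonic eigenvectors from the subgraph, checks the eigenvalue equation on four classes of vertices, and then accounts for the eigenvectors that remain. A second part of the theorem, where one side of the subgraph is made into a clique, has an extra hypothesis and a separate calculation involving the roots of a quadratic. Special cases have since been recovered in other ways, the ``inflated stars'' by twin subgraphs \cite{Butler} and the ``fuzzy balls'' by spectral bracketing \cite{FLP}. For the general theorem, the original proof is the only earlier one we know.

We will instead show that the two normalized Laplacians are conjugate by a block diagonal orthogonal matrix. Conjugations of this kind are a familiar tool. They underlie the switching of Godsil and McKay \cite{GodsilMcKay}, who also used the fact that matrices with equal Gram matrices differ by an orthogonal factor. Orthogonal matrices fixing the all-ones vector appear in the work of Johnson and Newman \cite{JohnsonNewman}, and block similarities have more recently been used for coalescing \cite{Coalescing} and for joins of degree-similar graphs \cite{GodsilSun}. It is also well known that the spectrum of a bipartite graph is governed by the singular values of its off-diagonal block (see \cite[Section~5.3]{Kunegis} for the normalized version). Our contribution is to see that these ideas apply to the swap, even though it can change the degree sequence: after normalizing, the entire change lies in one rectangular block and its transpose.

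In Section~\ref{sec:swap} we state and prove the swapping theorem. In Section~\ref{sec:biregular} we apply the same argument to $A+tD$, and we close in Section~\ref{sec:comments} with two remarks on the hypotheses.

\section{Swapping bipartite subgraphs}\label{sec:swap}

Fix a graph $F$ and a set $W$ of its vertices; either may be empty. Let $P_1$ and $P_2$ be bipartite graphs with the same two parts $B$ and $C$, disjoint from $F$. For $i=1,2$ we form two graphs.
\begin{itemize}
\item The graph $G_i$ is the union of $F$ and $P_i$, together with all edges between $W$ and $B$.
\item The graph $H_i$ is $G_i$ together with all edges inside $B$.
\end{itemize}
These are the graphs of \cite{ButlerGrout}, where the vertex set of $F$ is written $A\cup A'$ and $W$ is $A'$.

\begin{theorem}\label{thm:swap}
Suppose that $P_1$ and $P_2$ are cospectral for $\cL$, and that in both graphs every vertex of $B$ has degree $k$. Then $G_1$ and $G_2$ are cospectral for $\cL$, and so are $H_1$ and $H_2$.
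\end{theorem}

In \cite{ButlerGrout} the conclusion for $H_1$ and $H_2$ is stated under the further assumption that the eigenvectors for the eigenvalue $1$ which are supported on $B$ span spaces of equal dimension for $P_1$ and $P_2$. We will not need this.

\begin{example}
The star $K_{1,m}$ has eigenvalues $0$, $2$ and $m-1$ copies of $1$. So the spectrum of a disjoint union of stars depends only on the number of stars and the total number of leaves. With the leaves as $B$ and the centers as $C$, Theorem~\ref{thm:swap} applies with $k=1$. If $F$ is empty then the $H_i$ are the fuzzy balls of \cite{ButlerGrout}, and if $F$ is a single vertex lying in $W$ then the $G_i$ are the inflated stars.
\end{example}

Write $\one$ for the all-ones vector and $J=\one\one^T$. The proof uses one piece of linear algebra, which is a form of the singular value decomposition that keeps track of $\one$.

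\begin{lemma}\label{lem:rotate}
Let $R_1$ and $R_2$ be real $m\times n$ matrices with $R_1R_1^T\one=R_2R_2^T\one=\kappa\one$ for some $\kappa$, and suppose that the two matrices
\[
S_i=\begin{pmatrix}0&R_i\\ R_i^T&0\end{pmatrix}
\]
have the same spectrum. Then there are orthogonal matrices $U$ and $V$ such that $U\one=\one$ and $UR_1V^T=R_2$.
\end{lemma}

\begin{proof}
We have $S_i^2=R_iR_i^T\oplus R_i^TR_i$, and these two blocks have the same nonzero eigenvalues, counting multiplicity. So $R_1R_1^T$ and $R_2R_2^T$ have the same nonzero eigenvalues and, both being $m\times m$, the same spectrum. For each of them choose an orthonormal eigenbasis beginning with $\one/\sqrt m$, listing the eigenvalues in the same order. Let $U$ carry the first basis to the second. Then $U\one=\one$ and $UR_1R_1^TU^T=R_2R_2^T$.

The last equation gives $\|R_1^TU^T\mathbf{x}\|=\|R_2^T\mathbf{x}\|$ for all $\mathbf{x}$. Hence $R_1^TU^T\mathbf{x}\mapsto R_2^T\mathbf{x}$ is a well-defined linear isometry between subspaces of $\mathbb{R}^n$. Extend it to an orthogonal matrix $V$. Then $VR_1^TU^T=R_2^T$, and we transpose.
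\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
We first dispose of isolated vertices. If $B$ is empty or $k=0$ then $P_1=P_2$, so assume otherwise. The trace of $\cL$ counts the non-isolated vertices, so $P_1$ and $P_2$ have equally many isolated vertices. These lie in $C$ and remain isolated in $G_i$ and $H_i$. Deleting them removes the same number of zeros from every spectrum in question, so after relabeling $C$ we may assume there are none.

Let $d_i(c)$ be the degree of $c\in C$ in $P_i$. Let $R_i$ be the $B\times C$ matrix whose $(b,c)$ entry is $1/\sqrt{d_i(c)}$ if $b\sim c$ in $P_i$, and $0$ otherwise. Column $c$ of $R_i$ sums to $\sqrt{d_i(c)}$, so
\[
(R_iR_i^T\one)(b)=\sum_{c\sim b}\frac{\sqrt{d_i(c)}}{\sqrt{d_i(c)}}=k\qquad\text{for all }b\in B.
\]
Also $\cL(P_i)=I-S_i/\sqrt k$, so $S_1$ and $S_2$ have the same spectrum. Take $U$ and $V$ from Lemma~\ref{lem:rotate}.

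Set $\varepsilon=0$ for the graphs $G_i$ and $\varepsilon=1$ for the graphs $H_i$. Every vertex of $B$ then has degree $s=k+|W|+\varepsilon(|B|-1)$. With the vertices in the order $F$, $B$, $C$, the normalized Laplacian is
\[
\cL_i=\begin{pmatrix}
X&-\mathbf{w}\one^T&0\\[3pt]
-\one\mathbf{w}^T&I-\frac{\varepsilon}{s}(J-I)&-\frac{1}{\sqrt s}R_i\\[3pt]
0&-\frac{1}{\sqrt s}R_i^T&I
\end{pmatrix},
\]
where $\mathbf{w}(v)=1/\sqrt{s\,d(v)}$ for $v\in W$ and $\mathbf{w}(v)=0$ otherwise. The swap changes no edge meeting $F$, so $X$ and $\mathbf{w}$ do not depend on $i$.

Now conjugate $\cL_1$ by the orthogonal matrix $I\oplus U\oplus V$. Since $U\one=\one$, the blocks $\one\mathbf{w}^T$, $\mathbf{w}\one^T$ and $J$ are unchanged, as are $X$ and the identity blocks, while $R_1$ becomes $UR_1V^T=R_2$. The result is $\cL_2$.
\end{proof}

\section{Swapping biregular bipartite subgraphs}\label{sec:biregular}

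When the degrees in $C$ are also constant, there is no need to normalize. This gives the second swapping theorem of Butler and Grout \cite[Theorem~3]{ButlerGrout}, again without its assumption on eigenspaces. In the language of \cite{GodsilSun}, the proof shows that the resulting graphs are degree similar, meaning that one matrix conjugates both $A$ and $D$.

\begin{theorem}\label{thm:biregular}
Suppose that $P_1$ and $P_2$ are cospectral for $A$, and that in both graphs every vertex of $B$ has degree $k$ and every vertex of $C$ has degree $\ell$. Then for every $t$ the graphs $G_1$ and $G_2$ are cospectral for $A+tD$, and so are $H_1$ and $H_2$.
\end{theorem}

\begin{proof}
We may assume that $B$ and $C$ are nonempty, since otherwise $P_1=P_2$. This time let $R_i$ be the $B\times C$ block of the adjacency matrix of $P_i$. Then $S_i=A(P_i)$ and $R_iR_i^T\one=k\ell\one$, so Lemma~\ref{lem:rotate} supplies $U$ and $V$. With $\varepsilon$ and $s$ as before and $\mathbf{w}$ now the indicator vector of $W$, the matrix $A+tD$ is
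\[
\begin{pmatrix}
Y&\mathbf{w}\one^T&0\\
\one\mathbf{w}^T&tsI+\varepsilon(J-I)&R_i\\
0&R_i^T&t\ell I
\end{pmatrix},
\]
where $Y$ does not depend on $i$. Conjugating by $I\oplus U\oplus V$ replaces $R_1$ by $R_2$ and fixes the other blocks.
\end{proof}

\section{Concluding remarks}\label{sec:comments}

The proof of Theorem~\ref{thm:swap} explains why the extra hypothesis in \cite{ButlerGrout} could be omitted: it always holds. A vector supported on $B$ is fixed by $\cL(P_i)$ exactly when its restriction to $B$ lies in the kernel of $R_i^T$. Since $R_2^TU=VR_1^T$, the matrix $U$ carries the first kernel onto the second. The same reasoning applies to the eigenvalue $0$ of $A(P_i)$ in Theorem~\ref{thm:biregular}.

The proof also shows what is special about placing an empty or a complete graph on $B$. Their adjacency matrices are combinations of $I$ and $J$, and so commute with every orthogonal matrix that fixes $\one$. An arbitrary regular graph on $B$ will not do. For instance, take $F$ empty, put a perfect matching on four vertices $B$, and let $P_1$ and $P_2$ be copies of $K_{1,2}\cup K_{1,2}$ with their leaves in $B$. Depending on how the leaves are paired we obtain either two triangles or a $6$-cycle, and these have different multiplicities for the eigenvalue $0$ of $\cL$.

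\end{document}
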